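\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title[Virtually expanding maps]{An elementary proof of quasi-compactness for virtually expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Tsujii's theorem that a $\mu$-virtually expanding map has a quasi-compact Perron-Frobenius operator on the Sobolev space $H^\mu$. The operator factors exactly through the push-forward by finitely many linear maps, for which the required estimate is the Cauchy-Schwarz inequality. The proof covers every $\mu>0$ and needs no pseudo-differential calculus.
\end{abstract}

\maketitle

\section{Introduction}
Many statistical properties of a chaotic map follow once its Perron-Frobenius operator $P$ is known to be quasi-compact. Tsujii \cite{Tsujii} proved quasi-compactness on Sobolev spaces for \emph{virtually expanding maps}, which are required to expand each cotangent direction only on average over the preimages. His proof uses the product, adjoint and coordinate change formulas for pseudo-differential operators, an operator version of Lagrange's identity, G\r{a}rding's inequality and Hennion's theorem. The related results of Faure \cite{Faure} on partially expanding maps and of DeWitt and Dolgopyat \cite{DD} on random diffeomorphisms also rest on the pseudo-differential calculus.

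We prove Tsujii's theorem, with the same bound on the essential spectral radius, without these tools. Given a chart around a point, one can choose charts around its preimages in which all the branches of the map are \emph{linear}. This gives an identity $P=SLR$ with no remainder: $R$ cuts a function into pieces, $L$ pushes the pieces forward by linear maps, and $S$ glues the results together. The Cauchy-Schwarz inequality for finite sums of numbers controls $L$. The chain rule controls $R$ and $S$, with leading constants that do not depend on the map.

The weights in our Cauchy-Schwarz inequality are Tsujii's, who uses them as symbols of operators. Baladi and Gou\"ezel \cite{BG} and Thomine \cite{Thomine} already split a branch into a linear map and a map close to the identity, and treat the latter by interpolation. They estimate the branches one at a time, whereas we add the linear branches at each frequency before taking norms. The quadratic partition of unity and the interpolation argument below are classical. The last section, on which the proof does not depend, shows that the bound is sharp.

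\section{Main result}
Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension $d$, and $f:M\to M$ is a $C^\infty$ covering map whose Jacobian determinant $Jf$ is nowhere zero. For $s\ge 0$ and $0\ne\xi\in T_q^*M$, put
\[
b^{s}((q,\xi);f)=\sum_{p\in f^{-1}(q)}\frac{(|\xi|/|\eta_p|)^{s}}{|Jf(p)|},
\qquad\text{where }\eta_p=(D_pf)^*\xi,
\]
and let $B^s(f)<\infty$ be the supremum of this quantity over all $(q,\xi)$. By the chain rule, $B^s(f^{n+m})\le B^s(f^n)B^s(f^m)$, so the limit
\[
\beta_\mu(f)=\lim_{n\to\infty}B^{2\mu}(f^n)^{1/n}=\inf_{n\ge1}B^{2\mu}(f^n)^{1/n}
\]
exists for every $\mu>0$.

\begin{Definition}[\cite{Tsujii}]
The map $f$ is called $\mu$-virtually expanding when $\beta_\mu(f)<1$.
\end{Definition}

A finite-to-one local diffeomorphism $g$ between Riemannian manifolds pushes densities forward by
\[
g_*u(y)=\sum_{g(x)=y}\frac{u(x)}{|Jg(x)|},
\]
and $(g\circ h)_*=g_*h_*$. The Perron-Frobenius operator of $f$ is $P=f_*$.

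\begin{Theorem}[Tsujii]
For every $\mu>0$, the operator $P$ is bounded on $H^\mu(M)$ and its essential spectral radius satisfies
\begin{equation}\label{eq:main}
\rho_{\ess}(P)\le\sqrt{\beta_\mu(f)}.
\end{equation}
If $f$ is $\mu$-virtually expanding, then $\rho_{\ess}(P)<1$ and the spectral radius of $P$ is $1$. In particular, $P$ is then quasi-compact on $H^\mu(M)$.
\end{Theorem}

\begin{Remark}
The proof applies without change when $f$ is only $C^{k+1}$ for some integer $k>\mu$. For instance, $C^2$ is enough when $\mu<1$.
\end{Remark}

\section{Proof of Theorem}
Fix an integer $k>\mu$. We write $C$ for constants that depend only on $M$, $\mu$ and $k$. Constants written $C_f$ may also depend on $f$ and on the choices made in Step 1.

For a finite set $Q\subset M$, let $T_QM$ be the disjoint union of the Euclidean spaces $T_qM$, $q\in Q$. A function on it is a family $w=(w_q)_{q\in Q}$. On both $M$ and $T_QM$ we set
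\[
\Lambda=\sqrt{-\Delta},\qquad \|v\|_s=\|\Lambda^sv\|_{L^2},\qquad \|v\|_{H^s}=\|v\|_s+\|v\|_0.
\]
Thus $\|\cdot\|_0$ is the $L^2$ norm, and $\|w\|_s^2=\sum_q\int|\xi|^{2s}|\hat w_q(\xi)|^2\,d\xi$ on $T_QM$. We use the following textbook facts. (See \cite[Ch.~4 and 5]{Taylor} for (a) and \cite{Nussbaum} for (b).)
\begin{enumerate}
\item[(a)] On $M$, the operator $\Lambda$ has compact resolvent, and for an integer $j\ge0$ the norm $\|v\|_{H^j}$ is equivalent to $\sum_{i\le j}\|\nabla^iv\|_0$. On $T_QM$ this equivalence holds with constants independent of $Q$, because $\|\nabla^iv\|_0=\|v\|_i$ by Plancherel's theorem.
\item[(b)] For a bounded operator $P$ we have $\rho_{\ess}(P)=\lim_n\|P^n\|_{\ess}^{1/n}$, where $\|\cdot\|_{\ess}$ is the distance to the compact operators. Every point of the spectrum of modulus greater than $\rho_{\ess}(P)$ is an eigenvalue.
\end{enumerate}
Until the last step, the operators act on functions in $H^k$.

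\subsection*{Step 1: Factorization}
For each $q\in M$, take a chart $\kappa_q:U_q\to T_qM$ around $q$ with $D_q\kappa_q=\mathrm{Id}$, for example $\exp_q^{-1}$. If $U_q$ is small, then $f^{-1}(U_q)$ is a disjoint union of open sets $V_p\ni p$, $p\in f^{-1}(q)$, each mapped diffeomorphically onto $U_q$. Define charts
\[
\tau_p=(D_pf)^{-1}\circ\kappa_q\circ f:V_p\to T_pM.
\]
In these charts, $f$ is the linear map $D_pf$. Since $D_p\tau_p=\mathrm{Id}$, we can shrink $U_q$ so that
\begin{equation}\label{eq:charts}
\text{the derivatives of $\kappa_q$, $\kappa_q^{-1}$, $\tau_p$, $\tau_p^{-1}$ have norm at most $2$.}
\end{equation}

Choose a finite set $Q$ such that the $U_q$, $q\in Q$, cover $M$, and put $Q'=f^{-1}(Q)$. Take $0\le\chi_q\in C_c^\infty(U_q)$ with $\sum_{q\in Q}\chi_q^2=1$. For $p\in Q'$, let $\psi_p\in C_c^\infty(V_p)$ be the restriction of $\chi_{f(p)}\circ f$ to $V_p$. Extending these functions by zero, we also have $\sum_{p\in Q'}\psi_p^2=1$. For functions $u$ on $M$, $v$ on $T_{Q'}M$ and $w$ on $T_QM$, define
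\begin{gather*}
(Ru)_p=(\tau_p)_*(\psi_pu),\qquad
(Lv)_q=\sum_{p\in f^{-1}(q)}(D_pf)_*v_p,\\
Sw=\sum_{q\in Q}\chi_q\cdot(\kappa_q^{-1})_*w_q.
\end{gather*}
From $D_pf\circ\tau_p=\kappa_q\circ f$ we get $(LRu)_q=(\kappa_q)_*(\chi_qPu)$. Hence $SLRu=\sum_q\chi_q^2Pu$, that is,
\begin{equation}\label{eq:factor}
P=SLR.
\end{equation}

\subsection*{Step 2: The operator $L$}
The Fourier transform of $(D_pf)_*v_p$ at $\xi$ is $\hat v_p(\eta_p)$. For $s\ge0$, the Cauchy-Schwarz inequality gives
\[
|\xi|^{2s}\Bigl|\sum_{p\in f^{-1}(q)}\hat v_p(\eta_p)\Bigr|^2
\le b^{2s}((q,\xi);f)\sum_{p\in f^{-1}(q)}|\eta_p|^{2s}\,|\hat v_p(\eta_p)|^2\,|Jf(p)|.
\]
Integrate in $\xi$, using $d\eta_p=|Jf(p)|\,d\xi$, and sum over $q\in Q$. The result is
\begin{equation}\label{eq:L}
\|Lv\|_s\le\sqrt{B^{2s}(f)}\,\|v\|_s.
\end{equation}

\subsection*{Step 3: The operators $R$ and $S$ at integer orders}
Each component of $Ru$ and each summand of $Sw$ has the form $\varphi\cdot|Jh|\cdot(v\circ h)$, where $(\varphi,h,v)$ is $(\psi_p\circ\tau_p^{-1},\tau_p^{-1},u)$ or $(\chi_q,\kappa_q,w_q)$ respectively. Let $0\le j\le k$. On the compact support of $\varphi$, the Leibniz and chain rules and \eqref{eq:charts} give
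\[
\bigl|\nabla^j\bigl(\varphi\cdot|Jh|\cdot(v\circ h)\bigr)\bigr|
\le 2^{d+j}\,\varphi\cdot|\nabla^jv|\circ h+C_f\sum_{i<j}|\nabla^iv|\circ h.
\]
The number of charts does not enter when we add up the leading terms. Indeed, for $R$, a change of variables and $\sum\psi_p^2=1$ give
\[
\sum_p\int_{\tau_p(V_p)}\bigl(\psi_p^2\,|\nabla^ju|^2\bigr)\circ\tau_p^{-1}\le2^d\|\nabla^ju\|_0^2.
\]
For $S$, the Cauchy-Schwarz inequality and $\sum\chi_q^2=1$ give
\[
\int_M\Bigl(\sum_q\chi_q\cdot|\nabla^jw_q|\circ\kappa_q\Bigr)^2
\le\sum_q\int_{U_q}|\nabla^jw_q|^2\circ\kappa_q\le2^d\|\nabla^jw\|_0^2.
\]
Therefore both $A=R$ and $A=S$ satisfy
\[
\|\nabla^jAv\|_0\le C\|\nabla^jv\|_0+C_f\sum_{i<j}\|\nabla^iv\|_0\qquad(0\le j\le k).
\]
By (a), this implies $\|Av\|_k\le C\|v\|_k+C_f\|v\|_{H^{k-1}}$. The spectral theorem gives $\|v\|_{k-1}\le\varepsilon\|v\|_k+\varepsilon^{1-k}\|v\|_0$, which we apply with $\varepsilon=1/C_f$. Together with the case $j=0$, we obtain
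\begin{equation}\label{eq:integer}
\|Av\|_0\le C\|v\|_0,\qquad \|Av\|_k\le C\|v\|_k+C_f\|v\|_0.
\end{equation}

\subsection*{Step 4: The operators $R$ and $S$ at order $\mu$}
For $r>0$, write $v=v^{\le r}+v^{>r}$, using the spectral projections of $\Lambda$ for $[0,r]$ and $(r,\infty)$. By the spectral theorem and Fubini's theorem,
\[
\int_0^\infty\|v^{>r}\|_0^2\,r^{2\mu-1}\,dr=\frac{\|v\|_\mu^2}{2\mu},\qquad
\int_0^\infty\frac{\|v^{\le r}\|_k^2}{r^{2k}}\,r^{2\mu-1}\,dr=\frac{\|v\|_\mu^2}{2(k-\mu)}.
\]
From \eqref{eq:integer} we have $\|(Av)^{>r}\|_0\le C\|v\|_0$, which we use for $r\le1$. For $r>1$ we use instead
\begin{align*}
\|(Av)^{>r}\|_0&\le\|A(v^{>r})\|_0+r^{-k}\|A(v^{\le r})\|_k\\
&\le C\|v^{>r}\|_0+Cr^{-k}\|v^{\le r}\|_k+C_fr^{-k}\|v\|_0.
\end{align*}
Square these bounds and integrate against $r^{2\mu-1}dr$. Since $k>\mu$, we find
\begin{equation}\label{eq:mu}
\|Av\|_\mu\le C\|v\|_\mu+C_f\|v\|_0\qquad\text{for }A=R,S.
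\end{equation}

\subsection*{Step 5: Conclusion}
Combining \eqref{eq:factor}--\eqref{eq:mu}, with $s=0$ and $s=\mu$ in \eqref{eq:L}, we get
\[
\|Pu\|_{H^\mu}\le C\sqrt{B^{2\mu}(f)}\,\|u\|_\mu+C_f\|u\|_0.
\]
By density this holds on all of $H^\mu(M)$, so $P$ is bounded there. Apply it to $u^{>r}$, which satisfies $\|u^{>r}\|_0\le r^{-\mu}\|u\|_\mu$:
\[
\|Pu-P(u^{\le r})\|_{H^\mu}\le\Bigl(C\sqrt{B^{2\mu}(f)}+C_fr^{-\mu}\Bigr)\|u\|_{H^\mu}.
\]
The operator $u\mapsto P(u^{\le r})$ has finite rank by (a). Letting $r\to\infty$ gives $\|P\|_{\ess}\le C\sqrt{B^{2\mu}(f)}$. As $C$ does not depend on the map, the same bound for $f^n$ reads
\[
\|P^n\|_{\ess}\le C\sqrt{B^{2\mu}(f^n)}\qquad(n\ge1).
\]
Taking $n$-th roots and using (b), we obtain \eqref{eq:main}.

Finally, suppose that $\beta_\mu(f)<1$, so that $\rho_{\ess}(P)<1$. By (b), a point of the spectrum outside the closed unit disc would be an eigenvalue. This is impossible, because $H^\mu(M)\subset L^1(M)$ and $\|Pu\|_{L^1}\le\|u\|_{L^1}$. On the other hand, $P-\mathrm{Id}$ is not surjective, because $\int(Pu-u)=0$ for every $u$. Hence the spectral radius is $1$. \qed

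\section{A concluding remark}
Equality holds in \eqref{eq:main}. This follows by adapting an argument that Faure \cite{Faure} used for expanding maps of the circle, if one now admits the calculus that we have avoided. We need three of its results \cite{Seeley65,Seeley67}.
\begin{itemize}
\item For real $s$, the operator $(1-\Delta)^{s/2}$ is a classical pseudo-differential operator with principal symbol $|\xi|^s$.
\item Principal symbols multiply under composition and transform under diffeomorphisms as functions on $T^*M$.
\item The essential norm on $L^2(M)$ of a classical operator of order $0$ is the maximum modulus of its principal symbol.
\end{itemize}

Put $E=(1-\Delta)^{\mu/2}$ and $\tilde P=EPE^{-1}$. The $L^2$ adjoint of $P$ is $P^*v=v\circ f$. If $K$ is the kernel of $E^{-2}$, then $PE^{-2}P^*$ has kernel
\[
(q,q')\mapsto\sum_{f(p)=q,\ f(p')=q'}\frac{K(p,p')}{|Jf(p)|\,|Jf(p')|}.
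\]
This is smooth off the diagonal. Near the diagonal, the terms in which $p$ and $p'$ lie on different branches are smooth too. Each remaining term is the kernel of $|Jf|^{-1}E^{-2}$ transported by one branch of $f$, and contributes $|Jf(p)|^{-1}|\eta_p|^{-2\mu}$ to the principal symbol. Thus $\tilde P\tilde P^*=E(PE^{-2}P^*)E$ has order $0$ and principal symbol $b^{2\mu}(\,\cdot\,;f)$, and
\[
\|\tilde P\|_{\ess}^2=\|\tilde P\tilde P^*\|_{\ess}=B^{2\mu}(f).
\]
Since $E:H^\mu(M)\to L^2(M)$ is an isomorphism, this identity for the iterates of $f$ gives $\rho_{\ess}(P)=\sqrt{\beta_\mu(f)}$. The eigenvalues of $P$ have modulus at most $1$, so $P$ is quasi-compact on $H^\mu(M)$ only if $f$ is $\mu$-virtually expanding.

\end{document}
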